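\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{The Erd\H{o}s Sum of Primitive Sets in Arithmetic Progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a set $A$ of integers greater than $1$, let $f(A)\coloneqq\sum_{n\in A}1/(n\log n)$, and call $A$ primitive if none of its members divides another. Erd\H{o}s, S\'ark\"ozy and Szemer\'edi conjectured that $f(A)\le1+o(1)$ for primitive $A\subseteq[x,\infty)$ as $x\to\infty$, and this was proved in 2026 by Alexeev et al.\ \cite{ABL}. In this paper we solve the corresponding problem for arithmetic progressions, up to an absolute constant factor. The answer is not proportional to the density of the progression: the supremum of $f(A)$ over primitive $A\subseteq[x,\infty)$ lying in a given reduced class modulo $q\ge3$ has order of magnitude
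\[\frac1q\left(\frac{\log q}{\log\log q}\right)^2,\]
uniformly for $x\ge q$. We also determine the order of magnitude for every union of reduced classes, and for the principal ideals of every number field.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Let $A$ be a set of integers greater than $1$. We say that $A$ is \emph{primitive} if no member of $A$ divides another, and we measure the size of $A$ by its \emph{Erd\H{o}s sum}
\[f(A)\coloneqq\sum_{n\in A}\frac{1}{n\log n}.\]
The letter $p$ is reserved for primes, $P^+(n)$ is the largest prime factor of $n$, and $\Omega(n)$ counts the prime factors of $n$ with multiplicity. All implied constants in this paper are absolute.

In 1935, Erd\H{o}s \cite{E} showed that $f(A)\ll1$ for every primitive set $A$. His proof is a sieve argument. The multiples $nm$ of a given $n\in A$ in which $m$ has no prime factor below $P^+(n)$ form a set of density
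\begin{equation}\label{Equ:Erdos}
\frac1n\prod_{p<P^+(n)}\left(1-\frac1p\right)\gg\frac{1}{n\log n},
\end{equation}
and these sets are disjoint when $A$ is primitive. Lichtman \cite{L2} proved Erd\H{o}s's conjecture that $f(A)$ is largest for the set of primes. For sets of large numbers, Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ESS2} conjectured that $f(A)\le1+o(1)$ when $A\subseteq[x,\infty)$ is primitive and $x\to\infty$. The constant $1$ cannot be lowered, because the Erd\H{o}s sum of $\{n\colon\Omega(n)=k\}$ tends to $1$ with $k$ \cite{L1}. Lichtman \cite{L2} obtained the bound $e^\gamma\pi/4+o(1)$, and recently Alexeev, Barreto, Li, Lichtman, Price, Shah, Tang and Tao \cite[Theorem 1.1]{ABL} proved the conjecture in the form
\begin{equation}\label{Equ:1196}
f(A)\le1+O\left(\frac1{\log x}\right).
\end{equation}

Primitive sets have also been studied under multiplicative side conditions, such as restrictions on the prime factors \cite{BM}, \cite[Theorem 1.3]{ABL} and multiplicative weights \cite[Theorem 4.1]{KLL}. A congruence condition is of a different nature, since adding or removing a prime factor usually takes an integer out of its residue class. This raises the question of what becomes of \eqref{Equ:1196} when $A$ is confined to an arithmetic progression.

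To state the question in general, let $q\ge2$, let $\cC$ be a nonempty set of reduced residue classes modulo $q$, and let $\cS$ be the set of positive integers lying in these classes. We write
\[\delta\coloneqq\frac{|\cC|}{q},\qquad u\coloneqq\frac{\varphi(q)}{|\cC|},\]
so that $\cS$ has density $\delta$, and relative density $1/u$ among the integers coprime to $q$. For $x\ge2$ we define
\[E(x,\cS)\coloneqq\sup\{f(A)\colon A\subseteq\cS\cap[x,\infty)\text{ is primitive}\}.\]
The sets $\{n\in\cS\colon\Omega(n)=k\}$ show that $E(x,\cS)\gg\delta$, while Erd\H{o}s's argument gives $E(x,\cS)\ll\delta u$ for $x\ge q$. We know of no earlier work that narrows this gap. In view of \eqref{Equ:1196}, the natural guess is that the lower bound is the truth. We show that the guess is wrong by an unbounded factor, and we find that factor. Put
\[L(u)\coloneqq\frac{\log 3u}{\log\log 3u}\qquad(u\ge1).\]

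\begin{thm}\label{thm:main}
For all $q$ and $\cC$ as above and all $x\ge q$, we have
\[E(x,\cS)\asymp\delta L(u)^2.\]
In particular, if $\cS$ is a single reduced class modulo $q\ge3$, then
\[E(x,\cS)\asymp\frac1q\left(\frac{\log q}{\log\log q}\right)^2.\]
\end{thm}

The theorem tells us how large an Erd\H{o}s sum must be to force a quotient congruent to $1$ modulo $q$.

\begin{cor}\label{cor:quotients}
For $q\ge3$, let $F(q)$ be the supremum of $f(A)$ over all sets $A$ of integers greater than $1$ in which no quotient of two distinct members is an integer congruent to $1$ modulo $q$. Then
\[F(q)\asymp\left(\frac{\log q}{\log\log q}\right)^2.\]
\end{cor}

The same phenomenon occurs for algebraic integers, with the class number in the role of $u$.

\begin{thm}\label{thm:fields}
Let $K$ be a number field of class number $h$, and let $\rho$ be the residue of its Dedekind zeta-function at $1$. Let $E_K(x)$ be the supremum of $\sum_{\mathfrak a\in A}1/(N\mathfrak a\log N\mathfrak a)$ over all sets $A$ of principal integral ideals of norm at least $x$, none of which divides another. Then, for all $x$ sufficiently large in terms of $K$,
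\[E_K(x)\asymp\frac{\rho}{h}L(h)^2.\]
\end{thm}

The function $L(u)^2$ arises as follows. A typical integer has about one prime factor per unit of $\log\log p$, so the number of its prime factors in a range of length $k^2$ is determined to within $O(k)$. We use this to thicken a primitive set into a band of Erd\H{o}s sum about $k^2$ in which each integer has only $k^{O(k)}$ divisors. When $u$ is larger than this count, passing to $\cS$ destroys most of the divisibility relations in the band. Conversely, when $k^k\ge u$, one can typically move an integer into $\cS$ by deleting $k$ of its $k^2$ largest prime factors, and this leads to a matching upper bound.

The closest earlier result of this shape is a theorem of Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ESS1}. They showed that a set of positive upper logarithmic density contains, for arbitrarily large $x$, at least $x\exp(c\sqrt{\log\log x}\,\log\log\log x)$ divisible pairs up to $x$, and that this order is best possible. The comparison between $k^2$ and $k^k$ is already visible there, with $k^2=\log\log x$. Our upper bound combines the argument behind \eqref{Equ:Erdos}, read probabilistically as in the Mertens chain of \cite{ABL}, with a shadow count in the manner of Sperner \cite{S}.

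\section{Lower Bounds for $E(x,\cS)$}\label{S:Lower}
We first set up notation that will also serve in Section \ref{S:Upper}. In both sections, $p$ runs over the primes not dividing $q$, the integers $m$ and $n$ are coprime to $q$, and $k\ge2$ is an integer parameter.

Let $y_0\coloneqq q^{c_0}$, where $c_0\ge4$ is a large absolute constant, and let $y_j\coloneqq y_0^{e^j}$. For $j\ge1$, \emph{block $j$} is the set of primes in $(y_{j-1},y_j]$, and block $0$ consists of the primes up to $y_0$. By Mertens' theorems, if $c_0$ is large enough then
\begin{equation}\label{Equ:Q}
Q_j\coloneqq\prod_{p\le y_j}\left(1-\frac1p\right)\asymp\frac{q}{\varphi(q)\log y_j}=\frac{1}{\delta u\log y_j}
\end{equation}
and
\begin{equation}\label{Equ:Mertens}
\Bigg|\sum_{y_i<p\le y_j}\frac1p-(j-i)\Bigg|\le\frac1{10}\qquad(0\le i<j).
\end{equation}
Let $(b,q)=1$. The Brun--Titchmarsh inequality $\pi(t;q,b)\le2t/(\varphi(q)\log(t/q))$ for $t>q$ \cite[Theorem 2]{MV} and partial summation give
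\begin{equation}\label{Equ:BT}
\sum_{\substack{y_i<p\le y_j\\p\equiv b\ (\mathrm{mod}\ q)}}\frac1p\ll\frac{j-i}{\varphi(q)}\qquad(0\le i<j),
\end{equation}
and Mertens' theorem for progressions gives, for fixed $q$,
\begin{equation}\label{Equ:equi}
\lim_{j\to\infty}\sum_{\substack{y_{j-1}<p\le y_j\\p\equiv b\ (\mathrm{mod}\ q)}}\frac1p=\frac1{\varphi(q)}.
\end{equation}

Let $X_p$ be independent random variables with $\PP(X_p=v)=(1-1/p)p^{-v}$ for $v\ge0$, and put $Z_j\coloneqq\prod_{p\le y_j}p^{X_p}$. Then $Z_0\mid Z_1\mid Z_2\mid\cdots$, and
\begin{equation}\label{Equ:law}
\PP(Z_j=n)=\frac{Q_j}{n}
\end{equation}
for every $n$ with no prime factor above $y_j$. The \emph{level} $j(n)$ of an integer $n>1$ is the index of the block containing $P^+(n)$. We shall compare $f(A)$ with
\[w(A)\coloneqq\sum_{n\in A}\frac{Q_{j(n)}}{n}=\sum_{j\ge0}\PP(Z_j\in A\text{ and }j(Z_j)=j).\]

We now construct the band. Let $\Omega_i(n)$ be the number of prime factors of $n$ in block $i$, counted with multiplicity, and let $n_0$ be the largest divisor of $n$ composed of primes in block $0$. By \eqref{Equ:Mertens}, the independent variables $\Omega_i(Z_i)$ with $i\ge1$ have mean $\lambda_i\le2$ and variance at most $2$, and each is nonzero with probability greater than $1/2$. Put $\xi_i(n)\coloneqq\Omega_i(n)-\lambda_i$ for $i\ge1$, and $\xi_0(n)\coloneqq\Omega_0(n)$. With an absolute constant $M\ge5$ to be chosen shortly, we define
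\[g(t)\coloneqq k\log\left(1+\frac{t}{k^2}\right),\qquad H_j(n)\coloneqq Mj+\sum_{i=0}^{j}g(j-i)\xi_i(n).\]
We call an integer $n$ of level $j>2k^2$ \emph{regular} if it has the following four properties:
\begin{enumerate}[label=(\roman*),itemsep=3pt]
\item $\log n_0+\sum_{i=1}^j\Omega_i(n)\log y_i\le M\log y_j$;
\item $\big|\sum_{j-D<i\le j}\xi_i(n)\big|\le Mk$ for all integers $0\le D\le2k^2$;
\item $\sum_{i=1}^j\Omega_i(n)\big(1+(j-i)/k^2\big)^{-2}\le Mk^2$;
\item $D\le H_j(n)-H_{j-D}(n)\le2MD$ for all integers $0\le D\le j$.
\end{enumerate}
In the rest of this section, $R\coloneqq\lceil k^2e^k\rceil$, and $J\ge R$ is an integer that is large in terms of $q$ and $k$.

\begin{lem}\label{Lem:band}
If $M$ is a sufficiently large absolute constant, then there is an integer $r$ such that the set
\[\cB\coloneqq\{n\text{ regular}\colon J<j(n)\le2J,\ \ rk^2\le H_{j(n)}(n)<(r+1)k^2\}\]
satisfies $w(\cB)\gg k^2$.
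\end{lem}
\begin{proof}
Take $n=Z_j$ with $J<j\le2J$. It has level $j$ with probability greater than $1/2$. The left sides of (i) and (iii) have expectations $O(\log y_j)$ and $O(k^2)$, respectively, so each of these conditions fails with probability $O(1/M)$. By Kolmogorov's maximal inequality, (ii) fails with probability at most $4/M^2$.

For (iv), note that $H_i(Z_j)=H_i(Z_{2J})$ when $i\le j$, and that $H_i(Z_{2J})-H_{i-1}(Z_{2J})=M+V_i$, where
\[V_i\coloneqq\sum_{l=0}^{i-1}\big(g(i-l)-g(i-l-1)\big)\xi_l(Z_{2J}).\]
By the Cauchy--Schwarz inequality,
\[\sum_{d\ge1}\big(g(d)-g(d-1)\big)^2\le\int_0^\infty g'(t)^2\,dt=1.\]
Hence the terms of $V_i$ with $l\ge1$ have a sum of mean $0$ and variance at most $2$. It follows that, for large $J$,
\[\sum_{i=1}^{2J}\EE|V_i|\le2\sqrt2\,J+g(2J)\,\EE\,\Omega_0(Z_0)\le3J.\]
Call $j\le2J$ \emph{bad} if $\sum_{j-D<i\le j}|V_i|>(M-1)D$ for some $1\le D\le j$. Condition (iv) holds whenever $j$ is not bad. Select such an interval $(j-D,j]$ for the largest bad $j$, then one for the largest bad index not yet covered, and so on. The selected intervals are disjoint and cover all the bad indices. So there are at most $(M-1)^{-1}\sum_{i\le2J}|V_i|$ bad indices, and their expected number is $O(J/M)$.

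Altogether, the regular integers with level in $(J,2J]$ have $w$-measure at least $J/2-O(J/M)$. We fix $M$ so that this is at least $J/3$. Since $H_0(n)=0$, condition (iv) gives $0\le H_{j(n)}(n)\le4MJ$ for these integers. Thus at most $5MJ/k^2$ values of $r$ occur, and one of them has $w(\cB)\ge k^2/(15M)$.
\end{proof}

Next we show that a member of $\cB$ has few divisors in $\cB$. List the prime factors of $n\in\cB$ with multiplicity, and call a set of positions in this list \emph{removable} if deleting the corresponding primes leaves a member of $\cB$.

\begin{lem}\label{Lem:divisors}
Let $n\in\cB$ have level $j$. Every removable set is a proper subset of the positions belonging to the blocks $j-R+1,\dots,j$, and there are at most $k^{13Mk}$ removable sets.
\end{lem}
\begin{proof}
Suppose that $m\in\cB$ divides $n$, and let $j'\le j$ be its level. We have $H_j(n)-H_{j'}(m)<k^2$ by the definition of $\cB$, and $H_j(n)-H_{j'}(n)\ge j-j'$ by (iv). Therefore
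\begin{equation}\label{Equ:budget}
j-j'+\sum_{i=0}^{j'}g(j'-i)\,\Omega_i(n/m)<k^2.
\end{equation}
In particular $j-j'<k^2$. If $n/m$ has a prime factor in a block $i\le j'$, then $j'-i<k^2(e^k-1)$, and so $j-i<R$. Moreover, $m$ retains a prime from block $j'>j-R$. This proves the first assertion.

Fix $j'$, for which there are at most $k^2$ choices. The removable set consists of all the positions in blocks above $j'$, together with a set $I$ of positions in the blocks $1,\dots,j'$. For a position $s$ in block $i\le j'$, write $d_s\coloneqq j'-i$. By \eqref{Equ:budget},
\[\prod_{s\in I}\left(1+\frac{d_s}{k^2}\right)<e^k,\]
so fewer than $2k$ positions $s\in I$ have $d_s\ge k^2$. The number with $d_s<k^2$ is
\[\sum_{j'-k^2<i\le j'}\big(\xi_i(n)-\xi_i(m)\big)\le3Mk,\]
where we applied (ii) to $n$ with $D=j-j'$ and $D=j-j'+k^2$, and to $m$ with $D=k^2$. Thus $|I|\le4Mk$, and consequently
\[1\le k^{4Mk}e^{2k}\prod_{s\in I}\frac1k\left(1+\frac{d_s}{k^2}\right)^{-2}.\]
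Summing the right side over all sets $I$ of positions in the blocks $1,\dots,j'$, we see that the number of possibilities for $I$ is at most
\[k^{4Mk}e^{2k}\exp\Bigg(\frac1k\sum_{i=1}^{j'}\Omega_i(n)\left(1+\frac{j'-i}{k^2}\right)^{-2}\Bigg)\le k^{4Mk}e^{(4M+2)k}.\]
Here we used (iii) and the inequality $1+(j-i)/k^2\le2(1+(j'-i)/k^2)$. Since $e<k^2$ and $M\ge5$, we have $k^2\cdot k^{4Mk}e^{(4M+2)k}\le k^{13Mk}$, and the lemma follows.
\end{proof}

It remains to intersect the band with $\cS$.

\begin{prop}\label{Prop:lower}
There is an absolute constant $B\ge1$ such that, for all integers $k\ge2$ and all $x\ge2$,
\[E(x,\cS)\gg\frac{\delta k^2}{1+k^{Bk}/u}.\]
\end{prop}
\begin{proof}
Take $B\coloneqq13M$ and $T\coloneqq k^{Bk}$. For $n\in\cB$, let $\nu(n)$ be the number of proper divisors of $n$ in $\cB\cap\cS$. By Lemma \ref{Lem:divisors} we have $\nu(n)\le T$. In this proof $o(1)$ refers to $J\to\infty$ with $q$ and $k$ fixed.

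Fix $j\in(J,2J]$, and condition on $Z_{j-R}$ and on the counts $\Omega_i(Z_j)$ for $j-R<i\le j$. Membership of an integer $n$ in $\cB$ depends only on $n_0$ and the numbers $\Omega_i(n)$. So the conditioning determines whether $Z_j$ is a member of $\cB$ of level $j$, and we suppose that it is. It also determines which sets of positions in the top $R$ blocks are removable.

By (iii), the number of positions in these blocks is bounded in terms of $k$. Imagine filling them with independent primes, each drawn from its block with probability proportional to $1/p$. Both in this experiment and under the conditional law of $Z_j$, a repeated prime in the top $R$ blocks has probability $o(1)$. By \eqref{Equ:law}, the two laws are proportional on the outcomes without a repeated prime. In view of \eqref{Equ:equi}, we may therefore treat the residues modulo $q$ of these primes as independent and uniform on the reduced classes. The error in total variation is $o(1)$, uniformly in $j$ and in the conditioning.

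For independent uniform residues, $Z_j$ lies in $\cS$ with probability $1/u$. A nonempty removable set deletes at least one of the top positions and, by Lemma \ref{Lem:divisors}, keeps at least one. The residues of $Z_j$ and of the resulting divisor are then independent and uniform, so both lie in $\cC$ with probability $1/u^2$. Under the conditioning we thus have
\[\PP(Z_j\in\cS)=\frac1u+o(1),\qquad\EE\big[\nu(Z_j)1_{Z_j\in\cS}\big]\le\frac{T}{u^2}+o(1).\]
By Markov's inequality, the conditional probability that $Z_j\in\cS$ and $\nu(Z_j)\le2T/u$ is at least $1/(3u)$ for large $J$. Averaging over the conditioning, summing over $j$, and using Lemma \ref{Lem:band}, we get
\[w\big(\{n\in\cB\cap\cS\colon\nu(n)\le2T/u\}\big)\gg\frac{k^2}{u}.\]

If $m,n\in\cB\cap\cS$ and $m$ is a proper divisor of $n$, then $\nu(m)<\nu(n)$. So every level set of $\nu$ in $\cB\cap\cS$ is primitive, and one of them, say $A$, satisfies
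\[w(A)\gg\frac{k^2}{u(1+T/u)}.\]
For $n\in A$, condition (i) gives $\log n\le M\log y_{j(n)}$, whence $f(A)\gg\delta u\,w(A)$ by \eqref{Equ:Q}. Finally, every member of $A$ exceeds $y_J$, which is larger than $x$ when $J$ is large.
\end{proof}

\section{A Relative Version of Erd\H{o}s's Estimate}\label{S:Upper}
In this section we prove the following counterpart of Proposition \ref{Prop:lower}.

\begin{prop}\label{Prop:upper}
Let $k\ge2$ be an integer with $k^k\ge u$. Then every primitive set $A\subseteq\cS\cap[q,\infty)$ satisfies $f(A)\ll\delta k^2$.
\end{prop}

The plan is to multiply each $n\in A$ by $k$ primes from a window of blocks ending at the level of $n$. Since $A\subseteq\cS$, this enlarges the measure of $A$ by a factor of order $u$. Since $A$ is primitive, the sequence $(Z_j)$ visits the enlarged set only $O(k^2)$ times on average. The window must be chosen according to $n$, because $A$ may consist entirely of integers with unusually many large prime factors.

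For $i\ge0$ put $D_i\coloneqq2^ik^2$. When $D_i\le j$, let $W_{i,j}$ be the set of primes in $(y_{j-D_i},y_j]$, and let $\omega_{i,j}(n)$ be the number of distinct prime factors of $n$ in $W_{i,j}$. By \eqref{Equ:Mertens}, we have $\EE\exp(s\,\omega_{i,j}(Z_j))\le\exp((D_i+1)(s+s^2))$ for $0\le s\le1$. Taking $s=1/(2k)$ gives
\begin{equation}\label{Equ:tail}
\PP\left(\omega_{i,j}(Z_j)>D_i+\frac{D_i}{k}-1\right)\ll\exp\left(-\frac{D_i}{4k^2}\right)=\exp(-2^{i-2}).
\end{equation}
Let $r_{i,j}(m)$ be the number of ordered $k$-tuples of primes in $W_{i,j}$ whose product divides $m$ with quotient in $\cS$. The next lemma is the source of the factor $u$. It assumes nothing about the residues of the prime factors of $n$.

\begin{lem}\label{Lem:shadow}
There is an absolute constant $C$ with the following property. If $k^k\ge u$, $D_i\le j$ and $\omega_{i,j}(n)\le D_i(1+2/k)$, then
\[\sum_{\substack{p_1,\dots,p_k\in W_{i,j}\\r_{i,j}(np_1\cdots p_k)\le CD_i^k/u}}\frac1{p_1\cdots p_k}\ge\frac{D_i^k}{4}.\]
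\end{lem}
\begin{proof}
Write $D=D_i$ and $W=W_{i,j}$. Choose $p_1,\dots,p_k\in W$ independently, with probabilities proportional to $1/p$. By a \emph{pattern} we mean a list of $k$ entries, each of which is either a prime factor of $n$ in $W$ or one of the formal symbols $p_1,\dots,p_k$, with no symbol used twice. Every $k$-tuple of primes in $W$ whose product divides $np_1\cdots p_k$ is obtained by evaluating some pattern. Since $k\le D/k$, the number of patterns is at most
\[(\omega_{i,j}(n)+k)^k\le D^k(1+3/k)^k\le e^3D^k.\]

Exactly $k!$ patterns use all the symbols, and $k!\le k^k\le D^k/k^k\le D^k/u$. Any other pattern omits some symbol $p_t$. Once the other $k-1$ primes are fixed, the quotient belonging to this pattern can lie in $\cS$ only if $p_t$ falls in one of $|\cC|$ prescribed classes modulo $q$. By \eqref{Equ:Mertens} and \eqref{Equ:BT}, this has probability $O(1/u)$. Hence
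\[\EE\,r_{i,j}(np_1\cdots p_k)\ll D^k/u.\]
For a suitable $C$, Markov's inequality now shows that $r_{i,j}(np_1\cdots p_k)\le CD^k/u$ with probability at least $1/2$. The lemma follows, because $(\sum_{p\in W}1/p)^k\ge(D-1)^k\ge D^k/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:upper}]
We first discard the members of $A$ of level at most $k^2$. Put $Y\coloneqq y_{k^2}$. Each interval $[tq,(t+1)q)$ with $t\ge1$ contains $|\cC|$ members of $\cS$, so
\[\sum_{\substack{n\in\cS\\q\le n\le Y^u}}\frac1{n\log n}\le\delta\sum_{1\le t\le Y^u/q}\frac{1}{t\log(tq)}\ll\delta\left(1+\log\frac{u\log Y}{\log q}\right)\ll\delta k^2,\]
as $\log u\le k\log k$. By \eqref{Equ:Q}, the integers $n>Y^u$ with $P^+(n)\le Y$ contribute at most $(Q_{k^2}u\log Y)^{-1}\ll\delta$. We may therefore assume that every member of $A$ has level greater than $k^2$. Then $\log y_{j(n)}\le e\log n$ for $n\in A$, so $f(A)\ll\delta u\,w(A)$ by \eqref{Equ:Q}. It suffices to prove that
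\begin{equation}\label{Equ:goal}
w(A)\ll k^2/u.
\end{equation}

Let $\theta\in[1,2]$ be a parameter over which we shall later average, and put $T_i\coloneqq D_i(1+\theta/k)$. The \emph{type} of an integer $n\in A$ of level $j$ is the least $i\ge0$ such that $D_i\le j$ and $\omega_{i,j}(n)\le T_i$, if there is such an $i$.

Consider first the members of $A$ of level $j$ that have no type. Define $l$ by $D_l\le j<D_{l+1}$. Each such $n$ has more than $D_l+D_l/k$ representations $n=mp$ with $p\in W_{l,j}$, and in each of them $\omega_{l,j}(m)>D_l+D_l/k-1$. By \eqref{Equ:BT}, \eqref{Equ:law} and \eqref{Equ:tail}, their contribution to $w(A)$ is at most
\[\frac1{D_l}\sum_{\substack{P^+(m)\le y_j\\\omega_{l,j}(m)>D_l+D_l/k-1}}\frac{Q_j}{m}\sum_{\substack{p\in W_{l,j}\\mp\in\cS}}\frac1p\ll\frac{\exp(-2^{l-2})}{u}.\]
Each $l$ arises from $2^lk^2$ values of $j$, so the sum over $j$ is $O(k^2/u)$.

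Now let $A_{i,j}$ be the set of members of $A$ of type $i$ and level $j$, and let
\[\cM_{i,j}\coloneqq\{np_1\cdots p_k\colon n\in A_{i,j},\ p_1,\dots,p_k\in W_{i,j}\}.\]
These sets depend on $\theta$. Multiply the inequality of Lemma \ref{Lem:shadow} by $Q_j/n$ and sum over $n\in A_{i,j}$. Since $A\subseteq\cS$, each product $m=np_1\cdots p_k$ that occurs does so at most $r_{i,j}(m)\le CD_i^k/u$ times. Hence
\[w(A_{i,j})\le\frac{4C}{u}\sum_{m\in\cM_{i,j}}\frac{Q_j}{m}=\frac{4C}{u}\,\PP(Z_j\in\cM_{i,j}).\]
Summing over $i$ and $j$ and integrating over $\theta$, we arrive at
\begin{equation}\label{Equ:visits}
w(A)\ll\frac1u\Bigg(k^2+\EE\sum_jU_j\Bigg),\qquad\text{where}\quad U_j\coloneqq\int_1^2\#\{i\colon Z_j\in\cM_{i,j}\}\,d\theta.
\end{equation}

To estimate $U_j$, observe that if $Z_j\in\cM_{i,j}$, then the definition of type gives
\begin{equation}\label{Equ:crowded}
\omega_{l,j}(Z_j)>T_l\quad\text{for all }l<i,\qquad\text{and}\qquad\omega_{i,j}(Z_j)\le T_i+k.
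\end{equation}
So every index $i$ with $Z_j\in\cM_{i,j}$, except possibly the largest, satisfies $T_i<\omega_{i,j}(Z_j)\le T_i+k$. For given $Z_j$ and $i$, this confines $\theta$ to an interval of length $k^2/D_i=2^{-i}$. Therefore
\begin{equation}\label{Equ:three}
U_j\le1+\sum_{i\ge0}2^{-i}=3.
\end{equation}

Finally we use the primitivity of $A$. Let $\tau$ be the least $t\ge0$ such that $Z_t$ has a proper divisor in $A$, with $\tau=\infty$ if there is none. Suppose that $Z_j=np_1\cdots p_k$ as in the definition of $\cM_{i,j}$. Then $\tau\le j$. On the other hand, $Z_{j-D_i}$ divides $n$, and $n$ has no proper divisor in $A$. Thus
\[0\le j-\tau<D_i.\]
If moreover $D_l\le j-\tau$, then $l<i$, and \eqref{Equ:crowded} gives $\omega_{l,j}(Z_j)>D_l+D_l/k$.

We conclude that $U_j>0$ is possible only if $0\le j-\tau<k^2$, or if there is an $l\ge0$ with
\[D_l\le j-\tau<D_{l+1}\qquad\text{and}\qquad\omega_{l,j}(Z_j)>D_l+\frac{D_l}{k}.\]
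The event $\tau=t$ depends only on the $X_p$ with $p\le y_t$, so it is independent of $\omega_{l,j}(Z_j)$ when $D_l\le j-t$. By \eqref{Equ:tail} and \eqref{Equ:three},
\[\EE\sum_jU_j\ll\sum_{t\ge0}\PP(\tau=t)\Bigg(k^2+\sum_{l\ge0}2^lk^2\exp(-2^{l-2})\Bigg)\ll k^2.\]
Together with \eqref{Equ:visits}, this proves \eqref{Equ:goal} and hence the proposition.
\end{proof}

\section{Deduction of Theorem \ref{thm:main}, Corollary \ref{cor:quotients} and Theorem \ref{thm:fields}}\label{S:Deduction}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The least integer $k\ge2$ with $k^k\ge u$ satisfies $k\ll L(u)$. So Proposition \ref{Prop:upper} gives $E(x,\cS)\ll\delta L(u)^2$ for $x\ge q$. In the other direction, let $k\ge2$ be the largest integer with $k^{Bk}\le4^Bu$. Then $k\log k\gg\log3u$, so $k\gg L(u)$, and Proposition \ref{Prop:lower} gives $E(x,\cS)\gg\delta L(u)^2$. For a single class we have $\delta=1/q$ and $u=\varphi(q)$, and $L(\varphi(q))\asymp\log q/\log\log q$ for $q\ge3$.
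\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quotients}]
Put $\ell\coloneqq\log q/\log\log q$. Write each positive integer uniquely as $dn$, where every prime factor of $d$ divides $q$ and $(n,q)=1$. The sum of $1/d$ over all such $d$ is $q/\varphi(q)$. The quotient $d'n'/(dn)$ is an integer congruent to $1$ modulo $q$ if and only if $d=d'$, $n\mid n'$ and $n\equiv n'\pmod q$.

Let $A$ be a set as in the corollary. For each $d$ and each reduced class $b$, the integers $n\ge q$ with $n\equiv b\pmod q$ and $dn\in A$ form a primitive set. Applying Theorem \ref{thm:main} to these sets, and estimating the terms with $n<q$ trivially, we find
\[f(A)\ll\frac{q}{\varphi(q)}\left(\varphi(q)\frac{\ell^2}{q}+\log q\right)\ll\ell^2,\]
since $q/\varphi(q)\ll\log\log3q$.

Conversely, choose $x\ge q$ so large that the sum of $1/d$ over $d\le x$ is at least $q/(2\varphi(q))$. In each reduced class $b$, Theorem \ref{thm:main} provides a primitive set $A_b\subseteq[x,\infty)$ with $f(A_b)\gg\ell^2/q$. Let $A$ be the set of all $dn$ with $d\le x$ and $n\in\bigcup_bA_b$. It has no forbidden quotient, and $\log(dn)\le2\log n$ for its members. Hence $f(A)\gg\ell^2$.
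\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
We repeat Sections \ref{S:Lower} and \ref{S:Upper} with nonzero integral ideals in place of integers coprime to $q$, measuring size by the norm. The class group replaces the group of reduced classes, $\cC$ is the principal class, $u=h$, and $\delta=\rho/h$. Mertens' theorem for number fields \cite{R} and Landau's prime ideal theorem for ideal classes \cite{La} give, as $y\to\infty$,
\[\prod_{N\mathfrak p\le y}\left(1-\frac1{N\mathfrak p}\right)\sim\frac{e^{-\gamma}}{\rho\log y},\qquad\sum_{\substack{N\mathfrak p\le y\\\mathfrak p\in b}}\frac1{N\mathfrak p}=\frac{\log\log y}{h}+c_b+o(1)\]
for each class $b$, with constants $c_b$, and also $\sum_{N\mathfrak p\le y}\log N\mathfrak p/(N\mathfrak p-1)\sim\log y$. So if $y_0$ is taken large enough in terms of $K$, then $Q_j\asymp1/(\delta u\log y_j)$, the estimates \eqref{Equ:Mertens}--\eqref{Equ:equi} hold with $h$ in place of $\varphi(q)$, and $\EE\log NZ_0\ll\log y_0$, all with absolute implied constants.

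Apart from the first paragraph of the proof of Proposition \ref{Prop:upper}, the two sections use only these estimates and unique factorization. That paragraph is replaced by the observation that the ideals of level at most $k^2$ and norm at least $x$ contribute at most $1/(Q_{k^2}\log x)$, which is less than $\delta$ for large $x$. Both propositions thus hold for large $x$, and we choose $k$ as in the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{rmk}
Some lower bound on $x$ is needed in Theorem \ref{thm:main}, as the set $A=\{2\}$ shows when $q$ is large and odd. We have determined only the order of magnitude of $E(x,\cS)$. This quantity decreases to a limit as $x\to\infty$, and we do not know whether the ratio of that limit to $\delta L(u)^2$ converges as $u\to\infty$.
\end{rmk}

\end{document}
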